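\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Polynomial configurations with arbitrary coefficients\\
in the primes and the prime lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
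\maketitle

\begin{abstract}
A dense set of integers contains every polynomial configuration with a step that is bounded independently of the coefficients. We prove a version of this for the primes. Let $A\subseteq\PP_N^d$ have positive relative density. Then $A$ contains $x,x+P_1(y),\dots,x+P_l(y)$ with $1\le y\le(\log\log N)^L$, for all polynomial maps of bounded degree with $P_j(0)=0$ and coefficients up to $N/\log N$, unless a small combination of the coefficients lies in a set of at most $\log^LN$ nonzero integers. Both bounds are optimal up to the value of $L$, and general position is not required. For the full set of primes the step is bounded. In particular, every $k$-tuple whose differences avoid a set of polylogarithmic size has a bounded dilate that is a translate of a tuple of primes.
\end{abstract}

\section{Introduction}

Green and Tao \cite{GT} proved that Szemer\'edi's theorem holds in relatively dense subsets of the primes. We study the corresponding question for the polynomial theorem of Bergelson and Leibman \cite{BL}, which we recall in two forms.

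\begin{thmA}
Let $q_0,\dots,q_k:\Z\to\Z^s$ be polynomial maps vanishing at $0$.

(i) If $T$ is a $\Z^s$-action preserving a probability measure and $S$ has positive measure, then
$\liminf_{Y\to\infty}\EE_{y\le Y}\int\prod_jT^{q_j(y)}1_S>0$.

(ii) For every $\delta>0$ there is $C$ such that every subset of $[-C,C]^s$ of density at least $\delta$ contains $z+q_0(y),\dots,z+q_k(y)$ for some $z$ and some $1\le y\le C$.
\end{thmA}

\begin{defn}
A \emph{configuration} is a tuple $\cP=(P_0,\dots,P_l)$ of polynomial maps $\Z\to\Z^d$ with integer coefficients and degree at most $D$, such that $P_0=0$ and all $P_j(0)=0$. Put $s=lD$, and let $h_i\in\Z^s$ list the $i$th coordinates of the coefficients. We identify $\cP$ with $h=(h_1,\dots,h_d)$ and call $|h|=\|h\|_\infty$ its \emph{height}. A set $A$ \emph{contains $\cP$ with step $y\ge1$} if $x+P_0(y),\dots,x+P_l(y)\in A$ for some $x$.
\end{defn}

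Theorem A is uniform in the coefficients. Indeed, applying (ii) in $\Z^{lD}$ and averaging over translates shows that a subset of $[N]^d$ of density $\delta$ contains every configuration of height $o(N)$, with a step bounded in terms of $l,D,\delta$.

Let $\PP_N$ be the set of primes up to $N$. Tao and Ziegler \cite{TZ08,TZ14} showed that a dense subset of $\PP_N$ contains each \emph{fixed} configuration with step at most $\log^LN$. See Shao \cite{Sh} for the best exponent for arithmetic progressions. Fixed linear configurations in dense subsets of $\PP_N^d$ were found in \cite{CMT,FZ,TZ15}. The result closest to ours is due to Lott, Magyar, Petridis and Pintz \cite{LMPP}.

\begin{thmB}
Fix a configuration in which each $P_j$ is a scalar polynomial times a vector. Suppose it is in general position: no coordinate of the leading coefficient of any $P_j-P_{j'}$, $j\ne j'$, is zero. If $N$ is large, then every $A\subseteq\PP_N^d$ of relative density $\delta$ contains it with step at most $\log^LN$, where $L=L(\cP)$.
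\end{thmB}

The authors of \cite{LMPP} expect general position to be unnecessary. They note that the sampling approach to this problem would need unproved cases of the Bateman--Horn conjecture.

Full uniformity in the coefficients is false for dense sets of primes. For the primes themselves it would give three-term progressions with bounded difference. We show that uniformity does hold once polylogarithmically many integers are excluded.

\begin{thm}\label{T1}
Let $d=1$, $l,D\ge1$ and $\delta>0$. There is $L$ such that for all large $N$ and all $A\subseteq\PP_N$ with $|A|\ge\delta|\PP_N|$ there is a set $E\subseteq\Z$ with $|E|\le\log^LN$ and the following property. Let $\cP$ be any configuration of distinct polynomials, of height at most $N/\log N$, such that no $P_j-P_{j'}$ with $j\neq j'$ has its leading coefficient in $E$. Then $A$ contains $\cP$ with step at most $(\log\log N)^L$. If $A=\PP_N$, the step can be taken to be at most $L$.
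\end{thm}

The linear case is a form of the prime tuples conjecture up to a bounded dilation.

\begin{cor}\label{C1}
For every $l$ there is $L$ such that for all large $N$ there is a set $E$ of at most $\log^LN$ integers with the following property. If $a_0,\dots,a_l\in[0,N/\log N]$ are distinct integers, no two of which differ by an element of $E$, then $x+ra_0,\dots,x+ra_l\in\PP_N$ for some $x$ and some $1\le r\le L$.
\end{cor}

In higher dimensions we allow arbitrary coincidences among the coordinates.

\begin{thm}\label{T2}
Let $d,l,D\ge1$ and $\delta>0$. There is $L$ such that for all large $N$ and all $A\subseteq\PP_N^d$ with $|A|\ge\delta|\PP_N|^d$ there is a set $E\subseteq\Z\setminus\{0\}$ with $|E|\le\log^LN$ and the following property. Let $h$ be any configuration of height at most $N/\log N$, with all $h_i\ne0$, such that
\[
v\cdot h_i\notin E\qquad\text{for all $i$ and all $v\in\Z^s$ with $|v|\le\log N$.}
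\]
Then $A$ contains $h$ with step at most $(\log\log N)^L$. If $A=\PP_N^d$, the step can be taken to be at most $L$.
\end{thm}

\begin{cor}\label{C2}
Fix any configuration $\cP$ and $\delta>0$. There is $L$ such that the following holds for all large $N$ and all $A\subseteq\PP_N^d$ of relative density at least $\delta$. All but $\log^LN$ of the positive integers $m\le N^{1/(D+1)}$ have a multiple $rm$, with $r\le(\log\log N)^L$, such that $A$ contains $\cP$ with step $rm$.
\end{cor}

To deduce this, add a point if necessary so that all $h_i\neq 0$, and apply Theorem \ref{T2} to $\cP(m\,\cdot)$. Each $v\cdot h_i$ becomes a polynomial in $m$ without constant term, so it takes a given nonzero value at most $D$ times.

\medskip
\noindent\underline{Remarks.}
\begin{itemize}
\item Taking the smallest good $m$ in Corollary \ref{C2} removes general position from Theorem B and keeps the step polylogarithmic. Our exponent does, however, depend on $\delta$.

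\item For $l=1$, Corollary \ref{C1} is related to the theorem of Huang and Wu \cite{HW}, by which every integer has a bounded multiple that is a difference of primes. For $l\ge2$, the earlier results we know concern almost all tuples in a box or in an algebraic family \cite{GT2,TZ18}. Here no structure is needed. For example, let $a_0(m),\dots,a_l(m)$ be any sequences of size at most $\exp(m^{1/2L})$ whose pairwise differences are injective. Then the conclusion holds, for some $N$, for a set of $m$ of density one.

\item The set $E$ can need $(\log N)^{1-o(1)}$ elements. Delete every prime $p$ for which $p+m$ is prime for some $1\le m\le c\log N$. By the upper bound sieve, this removes a proportion $O(c)$ of the primes. The configuration $P_1(y)=hy$ then fails for all $h\le c\log N/(\log\log N)^L$.

\item For dense subsets the step cannot be $o(\log\log N)$. Let $q$ be the product of the primes up to $\frac12\log N$. Delete every $p$ with $(p+y,q)=1$ for some $1\le y\le c\log\log N$. By the Brun--Titchmarsh inequality this again removes a proportion $O(c)$. Now no $h>q$ with $h\equiv1\pmod q$ occurs with such a step.
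\end{itemize}

If the theorems fail, there is a family of missing configurations that is larger than every power of $\log N$ but otherwise arbitrary. We first show that sieve weights are pseudorandom along any such family. This uses a variant of Bergelson's PET induction \cite{Be}, in which the parameter is resampled instead of shifted.

A fixed majorant controls only boundedly many dual functions at a time, so the dense model theorem is not available. Instead we construct, for each $K$, a \emph{signed} model in $L^2$ that reproduces all correlations of order $K$. Here we use duality as in Gowers \cite{Go}, and the densification idea of Conlon, Fox and Zhao \cite{CFZ}. The norms of these models grow with $K$. The main point is that their projections to a characteristic factor do not depend on $K$, and this forces the projection to be nonnegative. Theorem A can then be applied. For Theorem \ref{T2} we add a weighted form of the sampling argument of Fox and Zhao \cite{FZ}, which needs no asymptotic formula for prime tuples.

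\subsection*{Further directions.}
The proof uses compactness, so it gives no value for $L$, and it gives no asymptotic count. We do not know whether $L$ can be taken independent of $\delta$.

\section{Sieve weights and a family of missing configurations.}

We prove both theorems, with both bounds for the step, by contradiction. Fix $d,l,D,\delta$ and suppose that one of the four assertions fails for every $L$. For each $L$ choose a counterexample $(N,A)$, with $N$ as large as we need in terms of $L$.

All objects below may depend on $L$, except those called \emph{fixed}, and $o(1)$ refers to $L\to\infty$. A quantity is \emph{negligible} if it is $O_C(\log^{-C}N)$ for every fixed $C$. Let the integer $b$ tend to infinity sufficiently slowly with $L$, and put
\[
U=[-b,b]^s\cap\Z^s,\qquad W=\prod_{p\le|U|^4}p,\qquad Q=e^{(\log\log N)^2},\qquad V=\prod_{p\le Q}\Big(1-\frac1p\Big).
\]
Let $\chi$ be the indicator of the integers with no prime factor up to $Q$. For finite $Z\subseteq\Z$ write
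\[
\chi_Z(x)=\prod_{z\in Z}\chi(x+z),\qquad \mathfrak s(Z)=\prod_{p\le Q}\Big(1-\frac{|Z\bmod p|}{p}\Big).
\]

\begin{lem}\label{sieve}
(i) Let $|Z|\le\log^{1/3}N$, let $J$ be an interval of length at most $N$, and let $q\le N^{1/2}$ satisfy $\chi(q)=1$. Then
\[
\sum_{x\in J,\ x\equiv a\,(q)}\chi_Z(x)=\mathfrak s(Z)\frac{|J|}q+O\Big(\frac Nq e^{-\sqrt{\log N}}\Big).
\]
(ii) If $0\in Z$, $|Z|\le2|U|$ and $J\subseteq[N]$ is an interval, then
\[
\log N\sum_{p\in J}\chi_Z(p)=\mathfrak s(Z)\frac{|J|}V+O\Big(\frac N{\sqrt{\log N}}\Big).
\]
\end{lem}

\begin{proof}
Use Brun's pure sieve, stopping inclusion--exclusion at $j=\lceil\sqrt{\log N}\rceil$ primes. The error in the density is at most $(e|Z|\log\log N/j)^j\le e^{-j}$. The moduli, and the number of residue classes involved, are $N^{o(1)}$. Now (i) follows from the Chinese remainder theorem, and (ii) from the Bombieri--Vinogradov theorem.
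\end{proof}

For $u=(u_1,\dots,u_d)\in\Z^{sd}$ put $u\cdot h=(u_1\cdot h_1,\dots,u_d\cdot h_d)$. If $W$ divides $h$, define
\[
\rho_h(x)=\prod_{i=1}^d\frac{\chi_{U\cdot h_i}(x_i)}{\mathfrak s(U\cdot h_i)},\qquad\text{so that}\qquad 0\le\rho_h\le B:=\log^{1/10}N.
\]
Let $I=[N/\sqrt{\log N},\,N-N/\sqrt{\log N}]$. For a family $\cH$ of such configurations we use the average
\begin{equation}\label{avg}
\bE\,G=\EE_{h\in\cH}\,\EE_{u\in U^d}\,N^{-d}\sum_{x\in I^d}\rho_h(x)\,G(h,u,x),
\end{equation}
which has total mass $1+o(1)$. Throughout, $n$ stands for $x+u\cdot h$. Finally let
\[
f=V\log N\cdot1_{\PP\cap(\sqrt N,N]},\qquad f_A=1_A\,f^{\otimes d}.
\]

Index the basis vectors $e_{jm}$ of $\Z^s$ by $j\le l$ and $m\le D$. Put $\xi_0=0$ and $\xi_j(y)=\sum_my^me_{jm}$, so that the $i$th coordinate of $P_j(y)$ is $\xi_j(y)\cdot h_i$. Let $\Delta_t$ be the linear map with $\Delta_te_{jm}=t^me_{jm}$. Then $\Delta_th$ is the configuration $\cP(t\,\cdot)$.

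\begin{prop}\label{family}
There is a family $\cH$ of at least $\log^bN$ configurations, divisible by $W$ and of height at most $N/\log^{3/4}N$, with the following properties.
\begin{enumerate}
\item[(a)] The set $A$ contains none of them with step at most $b$.
\item[(b)] $\bE f^{\otimes d}(n)=1+o(1)$ and $\bE f_A(n)\ge\delta/2$.
\item[(c)] For each $i$ and each $|v|\le4b$, the map $h\mapsto v\cdot h_i$ is constant or injective on $\cH$.
\item[(d)] In the case of Theorem \ref{T1}, each $P_j-P_{j'}$ has constant degree and injective leading coefficient on $\cH$. In the case of Theorem \ref{T2}, the constants in (c) are zero and all $h_i\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Define the \emph{marks} of a configuration to be the leading coefficients of the differences for Theorem \ref{T1}, and the nonzero numbers $v\cdot h_i$ with $|v|\le\log N$ for Theorem \ref{T2}. There are at most $\log^{s+1}N$ marks. Among the configurations allowed by the theorem for which its conclusion fails, take a maximal family with pairwise disjoint sets of marks. It has at least $\log^{L-s-1}N$ members, since otherwise the union of their marks would serve as $E$.

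We claim that each member $h$ has a dilate $h(t)=\Delta_{Wt}h$, with $t\le R=\lfloor(\log\log N)^{L/2}\rfloor$, such that (b) holds for the family $\{h(t)\}$. The first half of (b) holds for every $t$, by Lemma \ref{sieve}(ii). If $A=\PP_N^d$ we therefore take $t=1$. Otherwise fix $u$, and put
\[
Z_{i,t}=(U-u_i)\cdot h_i(t),\qquad Y_t(n)=V^d\rho_{h(t)}(n-u\cdot h(t)).
\]
By Lemma \ref{sieve}(ii), the mean of $Y_t$ over $\PP_N^d$ is $1+o(1)$, and the mean of $Y_tY_{t'}$ is
\begin{equation}\label{second}
\prod_{i=1}^d\frac{V\,\mathfrak s(Z_{i,t}\cup Z_{i,t'})}{\mathfrak s(Z_{i,t})\,\mathfrak s(Z_{i,t'})}+o(1).
\end{equation}
The factor of \eqref{second} at $p$ is at most $1$, unless $Z_{i,t}$ and $Z_{i,t'}$ share a nonzero class modulo $p$ for some $i$. In that case $p>|U|^4$ and the factor is at most $1+4d|U|/p$. The elements of $Z_{i,t}$ are polynomials in $t$ without constant term. So for given $t'$, this case confines $t$ to at most $dD|U|^2$ classes modulo $p$.

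Put $K=4d^2D|U|^3$, and let $q$ run over the squarefree products of primes in $(|U|^4,Q]$. The average over $t,t'$ of the product in \eqref{second} is at most
\[
\sum_q\frac{K^{\omega(q)}}q\Big(\frac1q+\frac1R\Big)\le\exp(K/|U|^4)+\frac{V^{-K}}R=1+o(1).
\]
Thus $\EE_tY_t=1+o(1)$ in mean square on $\PP_N^d$. Sum over the points of $A$ at distance at least $2N/\sqrt{\log N}$ from the boundary of $[N]^d$, and average over $u$. The claim follows.

Pass to a subfamily on which $t$ and the degrees of the differences are constant, and replace each $h$ by $h(t)$. Then (a) holds. Any map on a set of size $M$ is constant or injective on some subset of size at least $\sqrt M$. Using this $d(8b+1)^s$ times gives (c) and leaves at least $\log^bN$ members. Finally, (d) follows from the disjointness of the marks, since $4b(Wt)^D\le\log N$.
\end{proof}

A \emph{sieve weight of level $N^\gamma$} is a function $\nu(n)=\sum_{q\mid n}\lambda_q$, where $q\le N^\gamma$ is squarefree, $\chi(q)=1$ and $|\lambda_q|\le\log N$. Its mean is $\bar\nu=\sum\lambda_q/q$.

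For fixed $0<\eta\le1/2$, let $f_\eta$ be the indicator of the integers with no prime factor in $(Q,N^\eta]$, divided by $\prod_{Q<p\le N^\eta}(1-1/p)$. By Mertens' theorem,
\begin{equation}\label{maj}
f\le C_0\eta^{-1}f_\eta,\qquad f_\eta\le C_0(\eta/\eta')f_{\eta'}\quad(\eta'<\eta),
\end{equation}
with $C_0$ absolute. For $\eta\le\gamma$, the fundamental lemma \cite[Lemma 6.3]{IK} gives sieve weights of level $N^\gamma$ with
\begin{equation}\label{FL}
\nu^-\le f_\eta\le\nu^+,\qquad \bar\nu^\pm=1+O(e^{-\gamma/\eta}).
\end{equation}

Call $\phi:[N]^d\to\mathbb R$ \emph{dominated} if $|\phi|\le C(1+f_\eta)^{\otimes d}$ for some fixed $C$ and $\eta$. By \eqref{maj} and \eqref{FL}, for \emph{every} fixed $\gamma>0$ such a function satisfies $|\phi|\ll_\gamma\nu^{\otimes d}$, where $\nu\ge0$ is a sieve weight of level $N^\gamma$ with $\bar\nu=O(1)$.

\section{PET induction with independent parameters.}

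A \emph{cutoff} is a function on $\Z^d$ of the form $1_J\Theta$. Here $J$ is a box with sides at most $N$, and $\Theta$ is a $[-1,1]$-valued function of at most $\log^{1/4}N$ quantities $\chi(x_i+c)$.

\begin{prop}\label{PET}
For every fixed $k\ge0$ there is $\gamma(k)>0$ with the following property. Let $t$ be a random variable with finitely many values. Let $a_0=0$ and $a_1(t),\dots,a_k(t)\in[-N,N]^d$ be integer vectors. Suppose that each coordinate of each $a_j-a_{j'}$, $j\ne j'$, takes any given value with probability at most $\log^{-b}N$. Let $\Omega_t$ be cutoffs, let $|F_j|\le1$ be supported on $[N]^d$, and let $\nu$ be a sieve weight of level $N^{\gamma(k)}$. Then
\begin{equation}\label{S}
\EE_t\,N^{-d}\sum_x\big(\nu^{\otimes d}(x)-\bar\nu^d\big)\,\Omega_t(x)\prod_{j=1}^kF_j(x+a_j(t))
\end{equation}
is negligible, uniformly in all these data.
\end{prop}

\noindent\underline{Example.} Let $k=2$. One Cauchy--Schwarz step removes $F_1$. It leaves two copies of $F_2$, with independent parameters $t$ and $t'$. Resampling $t$ removes the first copy and duplicates the second. The two duplicates depend on $t'$ in the same way, so resampling $t'$ removes both.

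\begin{proof}
Put $\psi=\nu^{\otimes d}-\bar\nu^d$ and $\Psi(x,t)=\psi(x)\Omega_t(x)$. We consider expressions
\begin{equation}\label{state}
\EE_{(t_c)}\,N^{-d}\sum_x\prod_\alpha\Big(\Psi(x+\ell_\alpha,t_{c(\alpha)})\prod_{j\in J_{c(\alpha)}}F_j\big(x+\ell_\alpha+a_j(t_{c(\alpha)})\big)\Big).
\end{equation}
The indices $\alpha$ are divided into classes, and $c(\alpha)$ is the class of $\alpha$. Each class $c$ has its own independent copy $t_c$ of $t$, a set $J_c\subseteq[k]$, and an index $j(c)\in\{0,\dots,k\}\setminus J_c$. The offsets have the form $\ell_\alpha=\sum_c\ell_{\alpha,c}(t_c)$. We maintain two properties.
\begin{enumerate}
\item[(1)] If $\alpha$ is in class $c$, then $\ell_{\alpha,c}=-a_{j(c)}$.
\item[(2)] One index $\alpha_0$ has $\ell_{\alpha_0}=0$. Every other $\alpha$ has $\ell_{\alpha,c}=a_j-a_{j'}$ for some $c$ and some $j\ne j'$.
\end{enumerate}
The expression \eqref{S} has this form, with a single index, $J_c=[k]$ and $j(c)=0$.

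Suppose $j\in J_c$. Put $\beta=a_j-a_{j(c)}$ and substitute $x=z-\beta(t_c)$. By (1), all the factors $F_j$ of class $c$ become independent of $t_c$. Their product is bounded by $1$ and supported on a translate of $[N]^d$. Cauchy--Schwarz removes this product and introduces a second copy $t_{c'}$ of $t_c$. Now substitute back $z=x+\beta(t_c)$. The old indices keep their offsets, and each $\alpha$ acquires a twin $\alpha'$ with
\[
\ell_{\alpha'}=\ell_\alpha\big|_{t_c\to t_{c'}}-\beta(t_{c'})+\beta(t_c).
\]
The twins of the members of $c$ form a new class $c'$, with $j(c')=j$. Every other twin joins the class of its original. Both $c$ and $c'$ receive the set $J_c\setminus\{j\}$. Property (1) is preserved, and so is (2), because $\ell_{\alpha',c}=\beta$. The square of the old expression is at most the new one.

Each step replaces one class by two classes with smaller sets $J_c$. After $2^k-1$ steps all these sets are empty, and there are $G=2^{2^k-1}$ indices. Take $\gamma(k)=1/(2G)$. It remains to estimate \eqref{state} when no $F_j$ occurs.

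Fix the $t_c$ and expand the divisor sums. In each coordinate, the divisibility conditions define either the empty set or one class to a modulus $q\le N^{1/2}$ with $\chi(q)=1$. The sum of $1/q$ over all tuples of divisors is at most $\prod_{p\le N}(1+2^G/p)=\log^{O(1)}N$. The product of the cutoffs is the indicator of a box times a polynomial in the quantities $\chi(x_i+c)$, whose coefficients have absolute sum at most $3^{G\log^{1/4}N}$. By Lemma \ref{sieve}(i), the normalized sum over $x$ is therefore $\vartheta\mathcal M$ plus a negligible error. Here $|\vartheta|\le1$, and $\mathcal M$ is the mean value of the periodic function $\prod_\alpha\psi(x+\ell_\alpha)$.

We always have $|\mathcal M|\le\log^{O(1)}N$. By (2), all coordinates of all $\ell_\alpha$ with $\alpha\ne\alpha_0$ are nonzero, except on an event of negligible probability. Assume this, and write $\psi(x)=\nu^{\otimes d}(x)-\bar\nu^d$ in the factor $\alpha_0$. Consider a tuple of divisors in which, in each coordinate, the divisor attached to $\alpha_0$ is coprime to the others. It contributes equally to the two terms, and so cancels. The remaining tuples contribute at most
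\[
\log^{O(1)}N\Big(\sum_{\alpha\ne\alpha_0}\sum_{i\le d}\ \sum_{p>Q,\ p\mid(\ell_\alpha)_i}\frac1p+\sum_{p>Q}\frac1{p^2}\Big)\le\frac{\log^{O(1)}N}Q,
\]
since $\ell_\alpha=O(N)$. This is negligible.
\end{proof}

\section{Signed models and dual functions.}

Fix a nonprincipal ultrafilter on the values of $L$, and write $\lim$ for limits along it. Let $\Gamma_i$ be the set of fixed $v\in\Z^s$ such that $v\cdot h_i$ is constant on $\cH$ for almost all $L$. Let $\Gamma_i^0\subseteq\Gamma_i$ consist of those $v$ for which the constant is zero. Both are subgroups with torsion-free quotient. Proposition \ref{family}(d) shows that $\Gamma_i\ne\Z^s$. Call $v\in\Z^{sd}$ \emph{generic} if $v_i\notin\Gamma_i$ for every $i$. All coordinates of $v\cdot h$ are then injective on $\cH$.

Put $T^vG(h,u,x)=G(h,u+v,x)$. A function is \emph{local} if it has the form $F(n,u)$. In that case $T^vF=F(n+v\cdot h,u+v)$. All points that occur lie in $[N]^d$. A \emph{test of order $K$} is a function
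\[
\Phi=\sigma(h)\prod_{j=1}^kT^{v_j}F_j,\qquad k\le K,
\]
where the $F_j$ are local, $\sigma$ and the $F_j$ are bounded by $\log^KN$, and $0,v_1,\dots,v_k$ are fixed vectors with generic differences.

Let $G\ge0$ be local and bounded by a fixed power of $\log N$. Let $\phi_1,\dots,\phi_k$ be dominated, and let $v_0,\dots,v_k$ have generic differences. Majorizing one $\phi_j$ at a time and applying Proposition \ref{PET} gives
\begin{equation}\label{dom}
\lim\bE\,T^{v_0}G\prod_{j=1}^kT^{v_j}|\phi_j|\le C\lim\bE\,T^{v_0}G,
\end{equation}
where $C$ does not depend on $G$ or on the $v_j$.

\begin{prop}\label{model}
Let $\phi$ be dominated and let $K$ be fixed. There are a fixed $C$ and a local function $g$, bounded by a fixed power of $\log N$, such that
\[
\lim\bE\,T^vg^2\le C\qquad\text{and}\qquad\lim\bE\,T^v\big((\phi-g)\Phi\big)=0
\]
for all fixed $v$ and all tests $\Phi$ of order $K$, uniformly in $\sigma$ and the $F_j$. If $d=1$ and $\phi=f_\eta-1$ with $\eta$ small, one can take $C\ll e^{-\gamma(2K)/\eta}$.
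\end{prop}

We call $g$ a \emph{model of order $K$} for $\phi$.

\begin{proof}
We construct $g(\cdot,u)$ separately for each $|u|\le2b$. Write $\langle F\rangle=N^{-d}\sum_{n\in[N]^d}F(n)$, and put
\[
\mu(n)=1+\EE_h\,\rho_h(n-u\cdot h).
\]
Then $1\le\mu\le B+1$ and $\langle\mu\rangle=2+o(1)$. Let $\mathcal C$ be the convex hull of the functions
\[
\tau(n)=\EE_h\,(1_{I^d}\rho_h)(n-u\cdot h)\,\sigma(h)\prod_{j=1}^kF_j(n+v_j\cdot h).
\]
Here $k\le K$, the functions are bounded by $\log^KN$, and $|v_j|\le b$. We also require every coordinate of $(v_j-v_{j'})\cdot h$ to be injective on $\cH$ for $j\neq j'$, where $v_0=0$. The set $\mathcal C$ is compact, convex and symmetric.

We claim that for $\tau\in\mathcal C$ and $\nu$ of level $N^{\gamma(2K)}$, the quantities
\begin{equation}\label{three}
\langle(\nu^{\otimes d}-\bar\nu^d)\,\tau\rangle,\qquad\langle(\nu^{\otimes d}-\bar\nu^d)\,\mu\rangle,\qquad\langle(\nu^{\otimes d}-\bar\nu^d)\,\tau^2/\mu\rangle
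\end{equation}
are negligible. The first two are covered directly by Proposition \ref{PET}. For the third, use
\[
\frac1{\mu(n)}=\frac1{B+1}\sum_{j\ge0}\Big(\EE_h\frac{B-\rho_h(n-u\cdot h)}{B+1}\Big)^j.
\]
The terms with $j>\log^{1/5}N$ contribute negligibly. In each remaining term, expand the power and $\tau^2$ using independent copies of $h$. All the factors involving $\rho$ combine to $B^2$ times a cutoff. There are at most $2K$ functions $F_j$, with shifts $v_j\cdot h$ and $v_j'\cdot h'$. So Proposition \ref{PET} applies, and the claim follows.

By Cauchy--Schwarz and \eqref{three},
\begin{equation}\label{dual}
|\langle\phi\tau\rangle|\ll\langle\nu^{\otimes d}\mu\rangle^{1/2}\langle\nu^{\otimes d}\tau^2/\mu\rangle^{1/2},
\qquad\text{so}\qquad
|\langle\phi\tau\rangle|\le C^{1/2}\langle\tau^2/\mu\rangle^{1/2}+o(1).
\end{equation}
The minimax theorem now gives
\[
\min_{\langle g^2\mu\rangle\le C}\ \max_{\tau\in\mathcal C}\ \langle(\phi-g)\tau\rangle=\max_{\tau\in\mathcal C}\big(\langle\phi\tau\rangle-C^{1/2}\langle\tau^2/\mu\rangle^{1/2}\big)=o(1).
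\]
Since $|\tau|\le\mu\log^{K^2+K}N$, truncating a minimizer at height $\log^{K^2+K+1}N$ costs only $o(1)$. This proves the first assertion.

For the second, write
\[
f_\eta-1=(\nu^+-\bar\nu^+)+(\bar\nu^+-1)-(\nu^+-f_\eta).
\]
The pairing of the last term with $\tau$ is at most $\langle(\nu^+-\nu^-)\mu\rangle^{1/2}\langle\nu^+\tau^2/\mu\rangle^{1/2}$ in absolute value. Hence \eqref{FL} and \eqref{three} give \eqref{dual} with the stated $C$.
\end{proof}

We now pass to the limit. The averages \eqref{avg} define a Loeb probability space. The maps $T^v$ preserve its measure, because $b\to\infty$. We use the following $\sigma$-algebras.
\begin{itemize}
\item $\cI$ is generated by the bounded functions of $h$. Its sets are invariant.
\item $X$ is generated by $\cI$ and the translates of bounded local functions.
\item $X_i$ is defined in the same way, using only local functions of $(n_i,u_i)$.
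\end{itemize}
For each $h$ the measure in \eqref{avg} is a product, so the $X_i$ are conditionally independent over $\cI$. Everything proved above also applies to a single coordinate, that is, with $d=1$ and with $X_i$ in place of $X$.

Let $g^M$ be the truncation of a model $g$ to $[-M,M]$. As $M\to\infty$, the limits of the $g^M$ converge in $L^2(X)$ to a function that we again call $g$. Since $|g-g^M|\le g^2/M$, we have
\begin{equation}\label{limmodel}
\int g\,\Phi=\lim\bE\,\phi\,\Phi\qquad\text{for tests $\Phi$ of order $K$ with bounded factors.}
\end{equation}

For a list $\bv=(v_1,\dots,v_r)$ and bounded $F_\omega$, the \emph{dual function} is
\[
\lim_{R\to\infty}\EE_{a\in[R]^r}\prod_{\omega\in\{0,1\}^r\setminus\{0\}}T^{\omega a}F_\omega,\qquad \omega a:=\sum_j\omega_ja_jv_j.
\]
The limit exists in $L^2$ \cite{Wa}. We use the following standard facts \cite{Ho,TZ16}. The closed span of the dual functions is $L^2(\cZ_\bv)$, for an invariant $\sigma$-algebra $\cZ_\bv$. This $\sigma$-algebra contains the invariant sets, and it grows when $\bv$ is extended. A bounded function has box seminorm zero along $\bv$ exactly when its projection to $\cZ_\bv$ vanishes. The ergodic results we quote apply to $X$, since we may pass to countably generated factors.

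For bounded $\psi$, the next lemma follows from the Gowers--Cauchy--Schwarz inequality. We need it in $L^2$, where the box seminorm may be undefined.

\begin{lem}\label{self}
Let $\mathcal A$ be a unital algebra of bounded real functions, and let $\psi$ lie in its $L^2$ closure. Suppose that $\int\psi\prod_{\omega\ne0}T^{\omega a}F_\omega=0$ for all $F_\omega\in\mathcal A$ and all $a\in\Z^r$ outside a finite union of affine hyperplanes. Then $\psi$ is orthogonal to the dual functions of \emph{all} bounded functions.
\end{lem}

\begin{proof}
We use induction on $r$. For $r=0$, both hypothesis and conclusion say that $\int\psi=0$.

Let $r\geq1$ and $S=T^{v_1}$. For all but finitely many $c$, and every $F\in\mathcal A$, the function $\psi\,S^cF$ satisfies the hypothesis for $(v_2,\dots,v_r)$ and the algebra generated by $\mathcal A$ and $S^c\mathcal A$. So it is orthogonal to all dual functions along $(v_2,\dots,v_r)$. These are bounded. Letting $F\to\psi$ in $L^2$ shows that $\psi\,S^c\psi\in L^1$ is orthogonal to them too.

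Now take any bounded $F_\omega$, with $|F_\omega|\le1$. For $a'\in[R]^{r-1}$ put $G_{a'}=\psi\prod_{\omega'\ne0}T^{\omega'a'}F_{0\omega'}$. For every $J$,
\[
\Big|\EE_{a\in[R]^r}\int\psi\prod_{\omega\ne0}T^{\omega a}F_\omega\Big|\le\EE_{a'}\big\|\EE_{c\le R}S^{-c}G_{a'}\big\|_2\le\EE_{a'}\big\|\EE_{c\le J}S^{-c}G_{a'}\big\|_2+O(J/R).
\]
By the previous paragraph, $\EE_{a'}\int G_{a'}S^cG_{a'}\to0$ as $R\to\infty$, for all but finitely many $c$. Expanding the square shows that the upper limit of the right side is $O(J^{-1/2})$. Let $J\to\infty$.
\end{proof}

Fix a list $\bv$ of $r\ge1$ generic vectors. Let $\cZ_i$ be the factor $\cZ_\bv$ of the system $X_i$, and put $\cZ=\bigvee_i\cZ_i$.

By a \emph{monomial} in $X_i$ we mean a bounded function of $h$ times finitely many translates of bounded local functions of $(n_i,u_i)$. Let $\cB_i$ be the algebra generated by the dual functions of monomials, and let $\cB$ be generated by all the $\cB_i$. Then $\cB$ generates $\cZ$, so it is dense in $L^p(\cZ)$ for all $p<\infty$.

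Each $\theta\in\cB$ is the $L^2$ limit of functions $\theta_R$ with the following property.
\begin{quote}
$(*)$ Each $\theta_R$ is a linear combination of tests whose factors are bounded by $1$ and depend on one coordinate each. The order of the tests and the absolute sum of the coefficients are bounded independently of $R$.
\end{quote}
To see this, use the finite averages that define the dual functions. Discard those $a$ for which some factor in coordinate $i$ has its position in $\Gamma_i$. These $a$ lie in finitely many affine hyperplanes. Next, merge factors whose positions agree modulo $\Gamma_i$. This is possible because translation by $\Gamma_i$ preserves locality in coordinate $i$. Finally, a factor in coordinate $i$ does not depend on the other components of its position, so we may choose those to make all differences generic. We use these last two devices below without further comment.

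\begin{prop}\label{kappa}
For dominated $\phi$, the function $\kappa(\phi)=\EE(g\mid\cZ)$ is the same for all models $g$ of order at least $2^r$. The map $\kappa$ is linear and positive, and $\int\kappa(\phi)=\lim\bE\,\phi$.

Let $\kappa_i$ be the same map for the single coordinate $i$. Then $\kappa_i(f)\in L^p$ for all $p<\infty$, and $\kappa(f^{\otimes d})=\prod_i\kappa_i(f)$.
\end{prop}

\begin{proof}
The vectors $\omega a$ have generic differences unless $a$ lies in one of finitely many hyperplanes. So by \eqref{limmodel}, the difference of two models satisfies the hypothesis of Lemma \ref{self}, with $\mathcal A$ the bounded local functions. Its projection to $\cZ_\bv\supseteq\cZ$ therefore vanishes. Linearity and the value of the integral follow.

Let $\phi\ge0$ and $\theta\in\cB$. Choose a model $g$ whose order is large enough for all the $\theta_R^2$. Then
\[
\int\kappa(\phi)\theta^2=\lim_{R\to\infty}\int g\,\theta_R^2=\lim_{R\to\infty}\lim\bE\,\phi\,\theta_R^2\ge0.
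\]
As $\cB$ is dense in $L^4(\cZ)$, we conclude that $\kappa(\phi)\ge0$.

By positivity and \eqref{maj},
\[
0\le\kappa_i(f)\le C_0\eta^{-1}\big(1+\kappa_i(f_\eta-1)\big).
\]
Proposition \ref{model} with $K=2^r$ gives $\|\kappa_i(f_\eta-1)\|_2^2\ll e^{-c/\eta}$, with $c>0$ independent of $\eta$. So $\kappa_i(f)$ exceeds $2C_0/\eta$ with probability $O(e^{-c/\eta})$, and all its moments are finite.

Finally let $\theta=\prod\theta_i$, with $\theta_i\in\cB_i$. For given $h$, the average of $f^{\otimes d}\prod\theta_{i,R}$ is the product of the averages of the functions $f(n_i)\theta_{i,R}$. These averages are bounded, by Lemma \ref{sieve}(ii). Their limits are $\EE(g_i\theta_{i,R}\mid\cI)$, where $g_i$ is a model of high order for $f(n_i)$, because a test may contain any factor $\sigma(h)$. Letting $R\to\infty$ gives
\[
\int\kappa(f^{\otimes d})\,\theta=\int\prod_i\EE(\kappa_i(f)\theta_i\mid\cI)=\int\theta\prod_i\kappa_i(f).\qedhere
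\]
\end{proof}

\section{Proofs of Theorems 1 and 2.}

We use the box seminorm estimate of Donoso, Ferr\'e Moragues, Koutsogiannis and Sun \cite[Theorem 2.5]{DFKS}. See also the appendix of \cite{FK}.

\begin{thmC}
Let $q_0,\dots,q_k:\Z\to\Z^s$, with $k\geq1$, be distinct polynomial maps vanishing at $0$. There is a list $\bv$ of integer vectors, each a nonzero rational multiple of the leading coefficient of some $q_j-q_{j'}$, with the following property. In every $\Z^s$-system, if the $F_j$ are bounded and $\EE(F_j\mid\cZ_\bv)=0$ for some $j$, then $\EE_{y\le Y}\int\prod_jT^{q_j(y)}F_j\to0$.
\end{thmC}

After repeating one entry of $\bv$, the conclusion improves to
\begin{equation}\label{char}
\EE_{y\le Y}\Big\|\EE\Big(\prod_jT^{q_j(y)}F_j\ \Big|\ \cI\Big)\Big\|_2^2\to0.
\end{equation}
Indeed, apply Theorem C to the relatively independent square over $\cI$. Since $\cI$ consists of invariant sets, the seminorm of $F\otimes F$ along $\bv$ is at most the square of the seminorm of $F$ along $(\bv,v_1)$.

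For each $i$, let $\cQ_i$ be a finite set of at least two polynomial maps $\Z\to\Z^s$ vanishing at $0$. Assume that the leading coefficients of their differences lie outside $\Gamma_i$. Take the lists given by \eqref{char} for the $\cQ_i$, and pad them to a common length by repetition. Together they form a list $\bv$ of generic vectors, which we use to define $\cZ$ and $\kappa$.

\begin{prop}\label{count}
Let $\phi_0$ be dominated. For $1\le i\le d$ let $0\le\phi_i\le f$ be a function of $n_i$. Let $q^*,z_1,\dots,z_m\in\prod_i\cQ_i$ and $\theta\in\cB$. Put
\begin{align*}
\Lambda_R(y)&=\lim\bE\ \prod_jT^{z_j(y)}\theta_R\cdot T^{q^*(y)}\phi_0\cdot\prod_i\prod_{q\in\cQ_i\setminus\{q_i^*\}}T^{q(y)}\phi_i,\\
\Lambda(y)&=\int\prod_jT^{z_j(y)}\theta\cdot T^{q^*(y)}\kappa(\phi_0)\cdot\prod_i\prod_{q\in\cQ_i\setminus\{q_i^*\}}T^{q(y)}\kappa_i(\phi_i).
\end{align*}
Then
\[
\lim_{R\to\infty}\limsup_{Y\to\infty}\big|\EE_{y\le Y}(\Lambda_R(y)-\Lambda(y))\big|=0,
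\]
where finitely many $y$ are omitted for each $R$.
\end{prop}

\begin{proof}
Number the factors involving the functions $\phi$ as $0,\dots,k$, starting with $\phi_0$. Let $g_0$ be a model for $\phi_0$, and let $g_1,\dots,g_k$ be one-coordinate models for the others. We take their order large enough for the tests below. By $(*)$ it can be chosen independently of $R$. Given $\eps>0$, choose $M_0,M_1,\dots,M_k\ge1$ in turn so that
\begin{equation}\label{M}
M_0\cdots M_{j-1}\big(M_j^{-1}+\|g_j-g_j^{M_j}\|_{L^2(X)}\big)\le\eps.
\end{equation}

\emph{Step 1: passing to bounded functions.} For given $R$ and all but finitely many $y$, the position of each numbered factor differs modulo $\Gamma_i$ from the positions of all other factors in coordinate $i$. We replace the numbered factors in order, first by $g_j$ and then by $g_j^{M_j}$.

The first replacement does not change the limit. For $j=0$ this is Proposition \ref{model}. For a factor in coordinate $i$, use $n^*=n+q^*(y)\cdot h$ as the summation variable, and fix $n^*_{i'}$ and $u_{i'}$ for all $i'\ne i$. Then $g_0^{M_0}$ becomes a local function of coordinate $i$. The factors and weights of the other coordinates become a function of $h$, bounded by a fixed power of $\log N$. So the one-coordinate case of Proposition \ref{model} applies.

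By \eqref{dom} and \eqref{M}, the second replacement costs $O(M_0\cdots M_{j-1}/M_j)=O(\eps)$, uniformly in $y$ and $R$. All factors are now bounded. For large $R$ we may replace $\theta_R$ by $\theta$ at a cost of at most $\eps$, uniformly in $y$.

\emph{Step 2: projecting.} We claim that, in the limit of the average over $y$, we may project $g_0^{M_0}$ to $\cZ$ and each other $g_j^{M_j}$ to its $\cZ_i$. All factors other than $g_0^{M_0}$ are measurable with respect to $\bigvee X_i$, so we may first project $g_0^{M_0}$ there. By approximation and linearity, we may then assume that it is a product $\prod F_i$ with $F_i\in L^\infty(X_i)$. We may also assume that each copy of $\theta$ is a product of elements of the $\cB_i$.

The conditional expectation on $\cI$ now splits as a product over $i$, and \eqref{char} applies to each factor. Conditional independence also gives $\prod\EE(F_i\mid\cZ_i)=\EE(\prod F_i\mid\cZ)$. This proves the claim.

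\emph{Step 3: removing the truncations.} We do this in the order $j=k,\dots,0$. At stage $j$, the earlier factors are bounded by $M_0,\dots,M_{j-1}$. The later factors are translates of functions $0\le\kappa_i(\phi_i)\le\kappa_i(f)$, so their product is bounded in $L^2$ by Proposition \ref{kappa}. By \eqref{M}, each stage costs $O(\eps)$. We arrive at $\Lambda(y)$, and $\eps$ was arbitrary.
\end{proof}

Choose projections $\Pi_i:\Z^s\to\Z^s$ with kernel $\Gamma_i^0$. For every fixed $v$ and almost all $L$, we have $\Pi_iv\cdot h_i=v\cdot h_i$ on $\cH$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\cQ_1=\{\Pi_1\xi_j:0\le j\le l\}$. By Proposition \ref{family}(d), these maps are distinct and the leading coefficients of their differences lie outside $\Gamma_1$. Apply Proposition \ref{count} with $\theta=1$ and $\phi_0=\phi_1=f_A$.

The function $\kappa(f_A)$ is nonnegative and has integral at least $\delta/2$. So Theorem A(i) gives $\liminf_Y\EE_{y\le Y}\Lambda(y)>0$. Hence there is a fixed $y\ge1$ such that
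\[
\lim\bE\prod_{j=0}^lf_A\big(n+\xi_j(y)\cdot h\big)>0.
\]
For almost all $L$, the set $A$ thus contains a member of $\cH$ with step $y\le b$. This contradicts Proposition \ref{family}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $\Gamma_i^0=\Gamma_i$. Let $G=[-C,C]^s\cap\Z^s$ be the box given by Theorem A(ii) for $\xi_0,\dots,\xi_l$ and density $\delta/4$. For $z\in G$ put
\[
q_z(y)=(\Pi_1\Delta_yz,\dots,\Pi_d\Delta_yz),
\]
and let $\cQ_i$ be the set of distinct $i$th components. The leading coefficients of the differences are nonzero elements of the image of $\Pi_i$, so they lie outside $\Gamma_i$.

Let $\phi_0=f_A-\frac\delta4f^{\otimes d}$, and let $\phi_i=f(n_i)$ for $1\le i\le d$. By Propositions \ref{family}(b) and \ref{kappa},
\[
\int\kappa(\phi_0)\ge\frac\delta4,\qquad\kappa(\phi_0)\le\prod_i\kappa_i(f).
\]
So there are $c>0$ and a set $S\in\cZ$ of positive measure on which $\kappa(\phi_0)$ and all the $\kappa_i(f)$ are at least $c$. By Theorem A(i), for every $z\in G$,
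\[
\liminf_{Y\to\infty}\EE_{y\le Y}\int\prod_{z'\in G}T^{q_{z'}(y)}1_S\cdot T^{q_z(y)}\kappa(\phi_0)\cdot\prod_i\prod_{q\in\cQ_i\setminus\{q_{z,i}\}}T^{q(y)}\kappa_i(f)>0.
\]
Choose $\theta\in\cB$ close to $1_S$ in $L^p$, with $p$ large. By H\"older's inequality, all these inequalities persist when $1_S$ is replaced by $\theta^2$.

Apply Proposition \ref{count} for each $z$, with $q^*=q_z$ and with each $q_{z'}$ listed twice, and add the results. We obtain fixed $R$ and $y\geq1$ such that
\[
\lim\bE\ \prod_{z'\in G}T^{q_{z'}(y)}\theta_R^2\cdot\prod_i\prod_{q\in\cQ_i}f\big(n_i+q(y)\cdot h_i\big)\cdot\sum_{z\in G}\Big(1_A\big(n+q_z(y)\cdot h\big)-\frac\delta4\Big)>0.
\]
The weight in front of the sum is nonnegative. So for almost all $L$ there are $h\in\cH$ and $n$ such that the set
\[
\big\{z\in G:\ n+(\Delta_yz\cdot h_1,\dots,\Delta_yz\cdot h_d)\in A\big\}
\]
has density greater than $\delta/4$ in $G$. This set contains $z+\xi_0(y'),\dots,z+\xi_l(y')$ for some $1\le y'\le C$. Since $\Delta_y\xi_j(y')=\xi_j(yy')$, the set $A$ contains $h$ with step $yy'\le b$. This contradicts Proposition \ref{family}(a).
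\end{proof}

\end{document}
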